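\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{defn}[lem]{Definition}
\newtheorem{example}[lem]{Example}

\newcommand{\bbf}{\mathbb{F}}
\newcommand{\sym}{\mathfrak{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}
\title[Hook lengths and blocks of the partition algebra]{The modular blocks of the partition algebra via hook lengths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Bowman--De Visscher--King classification of the blocks of the partition algebra in positive characteristic, for every parameter in the prime subfield. It uses only cellularity and the ordinary representation theory of the symmetric group.
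\end{abstract}

\maketitle

\section*{Introduction}

The partition algebra $P_n(\delta)$ arose in the work of P.~Martin \cite{Mar94} and V.~Jones \cite{Jon} on the Potts model. Its blocks over the complex field were found by Martin in \cite{Mar96}, and C.~Xi proved in \cite{Xi} that it is cellular over every field. Over a field of characteristic $p>0$ the blocks were determined by C.~Bowman, M.~De Visscher and O.~King. Their main theorem \cite[Theorems 8.8 and 8.9]{BDK} concerns a non-zero parameter $\delta\in\bbf_p$. It says that the cell-block of a partition $\lambda$ is classified by the multiset of residues modulo $p$ of
\[
\delta-|\lambda|,\quad \lambda_1-1,\quad \lambda_2-2,\quad\dots,\quad\lambda_n-n,
\]
or equivalently by an orbit of an affine reflection group of type $A$.

Our purpose is to give a simpler proof of this theorem, which appears below as Theorems \ref{thm:main} and \ref{thm:geom}. The proof applies equally to $\delta=0$. (Parameters outside $\bbf_p$ are the subject of a separate result, \cite[Theorem 7.2]{BDK}, which we do not discuss.)

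In \cite{BDK}, necessity of the condition is proved by an induction involving Jucys--Murphy elements, branching rules for the half partition algebras and a Morita equivalence. Sufficiency is obtained from Martin's theorem and Nakayama's conjecture by a case analysis on a marked abacus. A second proof is due to A.~Shalile \cite{Sha}. It also obtains necessity from the Jucys--Murphy elements of the partition algebra, and sufficiency by reducing the blocks in characteristic zero modulo $p$.

We need none of these tools. Instead we view $P_n(\delta)$ as the reduction of the centraliser algebra of $\sym_N$ on tensor space, for \emph{all} large $N\equiv\delta \bmod p$ at once. Necessity follows from the action of the centre of $\mathbb{Z}\sym_N$. For sufficiency we take an extremal partition $\lambda$ in a cell-block and compute one matrix entry of the lifted block idempotent. The result is a constant divided by a product of hook lengths of $(N-|\lambda|,\lambda_1,\lambda_2,\dots)$. This can be a $p$-adic integer for every $N$ only if all these hook lengths are prime to $p$. Hence $\lambda$ is a $p$-core with its first row deleted, and is determined by the residues above.

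Several of the ideas involved come from earlier work. Central elements of $\mathbb{Z}\sym_N$ were transported to the partition algebra by T.~Halverson and A.~Ram \cite{HR} and by J.~Comes and V.~Ostrik \cite{CO}. Identifying a block by an extremal partition is the strategy of \cite[Section 8]{BDK}. It is also that of A.~Mathas and M.~Soriano \cite{MS}, who treat truncated Schur algebras using the Jantzen sum formula. The calculation in Proposition \ref{prop:entry} is a variant of those made by G.~James in his study of irreducible Specht modules \cite[Lemma 10.4 and Section 23]{Jam}. The $p$-adic dependence on $N$ of the representation theory of $\sym_N$ was studied by N.~Harman \cite{Har}, following P.~Deligne. What we add is the observation that this one entry, as $N$ varies, is enough to determine the blocks.

Sections 1--4 contain the background, together with two preparatory results, Lemma \ref{lem:unique} and Proposition \ref{prop:entry}. We prove that the condition is necessary in Section 5, and that it is sufficient in Section 6.

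\bigskip

\noindent\textbf{Notations:} Throughout, $p$ is a prime, $k$ is a field of characteristic $p$, and $n\geq1$. The parameter $\delta$ is an integer, also regarded as an element of $\bbf_p\subseteq k$. We write $R=\mathbb{Z}_p$ for the $p$-adic integers and $K=\mathbb{Q}_p$, and $\bbf$ stands for any of $R$, $K$, $k$. An integer $N$ is \emph{admissible} if $N\geq 2n$ and $N\equiv\delta\bmod p$.

\section{Cellular algebras: a reminder}

Let $A$ be a finite dimensional cellular algebra over a field, with cell modules $\Delta_\lambda$ for $\lambda\in\Lambda$. Join $\lambda$ and $\mu$ whenever $\Delta_\lambda$ and $\Delta_\mu$ have a composition factor in common. The connected components of the resulting graph are the \emph{cell-blocks} of $A$, and $\cB_\lambda(A)$ denotes the one containing $\lambda$. The blocks of $A$ are obtained by keeping, in each cell-block, the labels of the simple modules. We use the following general facts.

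\begin{thm}[{\cite[(3.4), (3.8) and (3.9.8)]{GL}}]\label{thm:cell}\leavevmode
\begin{itemize}
\item[(i)] Every simple $A$-module is absolutely simple. In particular, extending the field does not change the cell-blocks.
\item[(ii)] If $A$ is semisimple, then the cell modules form a complete set of pairwise non-isomorphic simple modules.
\item[(iii)] For each cell-block $\cB$ there is a central idempotent of $A$ which acts as $1$ on $\Delta_\lambda$ for $\lambda\in\cB$, and as $0$ on the other cell modules.
\end{itemize}
\end{thm}

\section{Combinatorics of padded partitions}

\subsection*{Hooks and cores}

Let $\alpha=(\alpha_1,\alpha_2,\dots)$ be a partition, with degree $|\alpha|$ and conjugate $\alpha'$. The node $(i,j)$ of its Young diagram has \emph{hook length} $\alpha_i-j+\alpha'_j-i+1$. We write $H(\alpha)$ for the product of all the hook lengths, and call $\alpha$ a \emph{$p$-core} if $p\nmid H(\alpha)$.

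Suppose that $\alpha$ has at most $n+1$ parts, and put
\[
\beta(\alpha)=(\alpha_1,\ \alpha_2-1,\ \dots,\ \alpha_{n+1}-n).
\]
For $u,v\in\mathbb{Z}^{n+1}$, let $u\sim_p v$ mean that $u$ and $v$ agree modulo $p$ after permuting the entries. The hook lengths of $\alpha$ are the differences $b-c$, where $b>c\geq-n$ and $b$ is an entry of $\beta(\alpha)$ while $c$ is not \cite[Section 2.7]{JK}. So for a $p$-core, the entries of $\beta(\alpha)$ in each residue class are the smallest integers $\geq -n$ in that class. It follows that
\begin{equation}\label{eq:core}
\text{two $p$-cores $\alpha,\gamma$ with $\beta(\alpha)\sim_p\beta(\gamma)$ are equal.}
\end{equation}

\subsection*{Adding a first row}

Let $\Lambda_{\leq n}$ be the set of partitions of degree at most $n$. For $\lambda\in\Lambda_{\leq n}$ we set, as in \cite{BDK},
\[
\hat\lambda=(-|\lambda|,\lambda_1,\dots,\lambda_n),\qquad \rho_n(\delta)=(\delta,-1,\dots,-n).
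\]
For $N\geq|\lambda|+\lambda_1$, and in particular for $N\geq 2n$, we have a partition
\[
\lambda[N]=(N-|\lambda|,\lambda_1,\dots,\lambda_n)
\]
of $N$, and
\begin{equation}\label{eq:beta}
\beta(\lambda[N])=\hat\lambda+\rho_n(N).
\end{equation}
Define polynomials in $\mathbb{Z}[x]$ by
\[
h_{\lambda,j}(x)=x-|\lambda|+\lambda_j'-j+1,\qquad Q_\lambda(x)=H(\lambda)\prod_{j=1}^{\lambda_1}h_{\lambda,j}(x).
\]
The first $\lambda_1$ nodes in the top row of $\lambda[N]$ have hook lengths $h_{\lambda,j}(N)$, and the other nodes of that row have hook lengths $N-|\lambda|-\lambda_1,\dots,2,1$. Thus
\begin{equation}\label{eq:hooks}
H(\lambda[N])=(N-|\lambda|-\lambda_1)!\;Q_\lambda(N).
\end{equation}

\begin{defn}
A partition $\lambda$ is \emph{$\delta$-reduced} if $p\nmid Q_\lambda(\delta)$.
\end{defn}

\begin{lem}\label{lem:unique}
If $\lambda,\mu\in\Lambda_{\leq n}$ are $\delta$-reduced and $\hat\lambda+\rho_n(\delta)\sim_p\hat\mu+\rho_n(\delta)$, then $\lambda=\mu$.
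\end{lem}

\begin{proof}
Choose $L\equiv M\equiv\delta\bmod p$ such that $L-|\lambda|-\lambda_1$ and $M-|\mu|-\mu_1$ lie in $\{0,\dots,p-1\}$. By \eqref{eq:hooks}, both $\lambda[L]$ and $\mu[M]$ are $p$-cores. By \eqref{eq:beta} and \eqref{eq:core} they are equal. Deleting the first row gives $\lambda=\mu$.
\end{proof}

\section{Ordinary representation theory of the symmetric group}

Let $\alpha\vdash N$. Fix a tableau $t$ of shape $\alpha$ with entries $1,\dots,N$, and let $G$ and $C$ be its row and column stabilisers in $\sym_N$. The permutation module $M^\alpha_\bbf$ has as basis the $\alpha$-tabloids, that is, the tableaux taken up to reordering within rows. The tabloid $\{t\}$ has stabiliser $G$. We write $S^\alpha_\bbf$ for the Specht module. The modules $S_K^\alpha$ are the simple $K\sym_N$-modules, and they are absolutely simple and self-dual. Let $z_\alpha\in K\sym_N$ be the central idempotent which acts as $1$ on $S^\alpha_K$ and as $0$ on the others.

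We need four classical facts. For (i) see \cite[Theorem 4.13]{Jam}, for (ii) see \cite[I.(5.16) and I.7]{Mac}, for (iii) see \cite[Sections 4.1 and 4.2]{FH}, and for (iv) see \cite{Juc} or \cite[I.3 Example 4 and I.7]{Mac}.

\begin{thm}\label{thm:sym}\leavevmode
\begin{itemize}
\item[(i)] The module $M^\alpha_K$ contains $S_K^\alpha$ exactly once. If it contains $S_K^\gamma$, then $\gamma$ dominates $\alpha$, and so $\gamma\geq\alpha$ lexicographically.
\item[(ii)] If $\lambda\vdash m$ and $\alpha_1\geq\lambda_1\geq\alpha_2\geq\lambda_2\geq\cdots$, then $S_K^\alpha$ occurs in $\ind_{\sym_m\times\sym_{N-m}}^{\sym_N}(S_K^\lambda\boxtimes K)$.
\item[(iii)] The normalised Young symmetriser
\[
y=\frac1{H(\alpha)}\sum_{a\in G}\sum_{b\in C}\sgn(b)\,ab
\]
is an idempotent, and $K\sym_N\,y\cong S_K^\alpha$.
\item[(iv)] Let $\mathrm{cyc}(g)$ be the number of cycles of $g$, including fixed points. Then $\sum_{g\in\sym_N}x^{\mathrm{cyc}(g)}g$ acts on $S_K^\alpha$ as the polynomial $c_\alpha(x)=\prod(x+j-i)$, the product being over the nodes $(i,j)$ of $\alpha$.
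\end{itemize}
\end{thm}

We now compute one matrix entry of $z_\alpha$ on $M_K^\alpha$.

\begin{prop}\label{prop:entry}
Let $w\in C$ be the involution which reverses every column of $t$. The coefficient of the tabloid $w\{t\}$ in $z_\alpha\{t\}$ is
\[
\frac{\sgn(w)}{H(\alpha)}\prod_{l\geq1}\big((\alpha_l-\alpha_{l+1})!\big)^l.
\]
\end{prop}

\begin{proof}
By Theorem \ref{thm:sym}(iii) we have $yz_\alpha=y$, and $y$ projects $S_K^\alpha$ onto a line of $G$-fixed vectors. By Theorem \ref{thm:sym}(i) and Frobenius reciprocity, this line contains all the $G$-fixed vectors of $S_K^\alpha$. Now $z_\alpha\{t\}$ is a $G$-fixed vector of $z_\alpha M_K^\alpha\cong S_K^\alpha$, so
\[
z_\alpha\{t\}=yz_\alpha\{t\}=y\{t\}.
\]
The required coefficient is therefore $H(\alpha)^{-1}\sum\sgn(b)$, summed over the pairs $(a,b)\in G\times C$ with $ab\in wG$.

We claim that $b=w$ in every such pair. Let $r(u)$ be the row of $t$ containing $u$, and put $f(g)=\sum_{u=1}^Nr(u)r(gu)$. This function is constant on $GwG$, so $f(b)=f(w)$. A column of length $l$ contributes $\sum_{i=1}^l i\,\sigma(i)$ to $f(b)$, where $\sigma\in\sym_l$ is the permutation of its positions induced by $b$. By the rearrangement inequality, this sum is minimal only when $\sigma$ is the reversal. The claim follows.

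It remains to count the elements $a\in G\cap wGw^{-1}$. These are the permutations preserving each of the sets $\{u: r(u)=i,\ r(wu)=j\}$. Such a set consists of the entries of row $i$ lying in columns of length $l=i+j-1$, and so has $\alpha_l-\alpha_{l+1}$ elements. Each $l$ arises from exactly $l$ pairs $(i,j)$, which gives the stated product.
\end{proof}

\section{The partition algebra: cell modules and tensor space}

\subsection*{Diagrams and cell modules}

An \emph{$(l,m)$-diagram} is a set-partition of $l$ northern and $m$ southern nodes. A component is \emph{propagating} if it contains nodes of both kinds. Given a parameter $q\in\bbf$, we multiply an $(l,m)$-diagram by an $(m,r)$-diagram by stacking the first above the second, erasing the middle row, and including a factor $q$ for each component which lay entirely in that row. The partition algebra $P_n^\bbf(q)$ is the free $\bbf$-module on the $(n,n)$-diagrams with this product.

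For $0\leq m\leq n$, let $V^\bbf(n,m)$ be the free $\bbf$-module on the set $I(n,m)$ of $(n,m)$-diagrams with $m$ propagating components. The algebra $P_n^\bbf(q)$ acts by left multiplication, diagrams with fewer than $m$ propagating components being set to zero. The group $\sym_m$ acts freely on $I(n,m)$ from the right by permuting the southern nodes. Over any field and for any $q$, the algebra $P_n^\bbf(q)$ is cellular \cite{Xi} (see also \cite{DW}), with cell modules
\[
\Delta_\lambda^\bbf(n;q)=V^\bbf(n,m)\otimes_{\sym_m}S_\bbf^\lambda\qquad(\lambda\in\Lambda_{\leq n},\ m=|\lambda|).
\]
For admissible $N$, the same formula defines a $P_n^R(N)$-lattice $\Delta_\lambda^R(n;N)$ in $\Delta_\lambda^K(n;N)$. Reducing this algebra and this lattice modulo $p$ gives $P_n^{\bbf_p}(\delta)$ and $\Delta_\lambda^{\bbf_p}(n;\delta)$, whichever admissible $N$ was chosen.

\subsection*{Schur--Weyl duality}

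Fix $N\geq 2n$ and take $q=N$. The tensor space $T_\bbf^m=(\bbf^N)^{\otimes m}$ has as basis the tuples in $\{1,\dots,N\}^m$, which $\sym_N$ permutes by acting on their entries. An $(l,m)$-diagram defines an $\sym_N$-homomorphism $T_\bbf^m\to T_\bbf^l$ as follows. Label the northern nodes by a tuple $\mathbf i$ and the southern nodes by a tuple $\mathbf j$. The $(\mathbf i,\mathbf j)$ matrix entry is $1$ if the labelling is constant on every component, and $0$ otherwise. Products of diagrams correspond to composites of maps, since a component in the middle row can be labelled in $N$ ways.

The next result is well known (see \cite{Jon} and \cite[Section 3]{HR}). We include a proof, as we need both the integral form and the precise labelling.

\begin{thm}\label{thm:sw}
Let $N\geq2n$.
\begin{itemize}
\item[(i)] The action on tensor space gives $P_n^R(N)\cong\End_{\sym_N}(T_R^n)$.
\item[(ii)] As a module for $K\sym_N\otimes P_n^K(N)$,
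\[
T_K^n\cong\bigoplus_{\lambda\in\Lambda_{\leq n}}S_K^{\lambda[N]}\otimes\Delta_\lambda^K(n;N).
\]
\end{itemize}
\end{thm}

\begin{proof}
(i) The endomorphism algebra has as basis the indicator matrices of the $\sym_N$-orbits on pairs $(\mathbf i,\mathbf j)$. Since $N\geq2n$, recording which labels are equal gives a bijection between these orbits and the $(n,n)$-diagrams. The matrix of a diagram is the sum of the indicator matrices of its coarsenings, and this is a unitriangular change of basis.

(ii) By (i) and Maschke's theorem, $P_n^K(N)$ is semisimple. Its simple modules are, without repetition, the non-zero spaces $\Hom_{\sym_N}(S_K^\alpha,T_K^n)$. By Theorem \ref{thm:cell}(ii) they are also the cell modules. Fix $\lambda\vdash m\leq n$ and put $U_r=\Hom_{\sym_N}(S_K^{\lambda[N]},T_K^r)$. It is enough to find a non-zero homomorphism $\Delta_\lambda^K(n;N)\to U_n$.

For $r<m$ we have $U_r=0$ by Theorem \ref{thm:sym}(i), because $T_K^r$ is a direct sum of modules $M_K^{(N-s,1^s)}$ with $s\leq r$. In $T_K^m$, the tuples with distinct entries span the $\sym_N\times\sym_m$-module
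\[
K[\sym_N/\sym_{N-m}]\cong\bigoplus_{\nu\vdash m}\ind_{\sym_m\times\sym_{N-m}}^{\sym_N}(S_K^\nu\boxtimes K)\otimes S_K^\nu.
\]
So by Theorem \ref{thm:sym}(ii) we may regard $S_K^\lambda$ as an $\sym_m$-submodule of $U_m$. Consider the map
\[
V^K(n,m)\otimes_{\sym_m}S_K^\lambda\longrightarrow U_n,\qquad v\otimes\phi\longmapsto v\circ\phi.
\]
An $(n,m)$-diagram with $r<m$ propagating components factors through $T_K^r$, and hence kills $U_m$. Thus our map is a $P_n^K(N)$-homomorphism. It is non-zero because each $v\in I(n,m)$ is injective on $T_K^m$: it sends distinct tuples to sums over disjoint non-empty sets of tuples.
\end{proof}

\section{A necessary condition for cell-blocks}

By Theorem \ref{thm:cell}(i), we may assume that $k=\bbf_p$ in all the remaining proofs.

\begin{thm}\label{thm:nec}
Let $\lambda,\mu\in\Lambda_{\leq n}$ lie in the same cell-block of $P_n^k(\delta)$. Then $\hat\lambda+\rho_n(\delta)\sim_p\hat\mu+\rho_n(\delta)$.
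\end{thm}

\begin{proof}
We may suppose that the two cell modules share a composition factor. Fix an admissible $N$. Each coefficient of the polynomial $\sum_gx^{\mathrm{cyc}(g)}g$ is central in $R\sym_N$, so by Theorem \ref{thm:sw}(i) it acts on $T_R^n$ as an element of $P_n^R(N)$. By Theorems \ref{thm:sw}(ii) and \ref{thm:sym}(iv), this element acts on each $\Delta_\nu^R(n;N)$ as the corresponding coefficient of $c_{\nu[N]}(x)$. Reducing modulo $p$ and looking at the common composition factor, we find that $c_{\lambda[N]}(x)=c_{\mu[N]}(x)$ in $\bbf_p[x]$.

For a partition $\alpha$ with at most $n+1$ parts, telescoping along each row gives
\[
\frac{c_\alpha(x+1)}{c_\alpha(x)}\prod_{i=0}^n(x-i)=\prod_{i=0}^n(x+\alpha_{i+1}-i)
\]
in $\bbf_p(x)$. So the reduction of $c_\alpha(x)$ determines the residues of the entries of $\beta(\alpha)$, with their multiplicities. The theorem now follows from \eqref{eq:beta}.
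\end{proof}

\section{Cell-blocks for integer parameter $\delta$}

In view of Lemma \ref{lem:unique}, the converse will follow once we have found a $\delta$-reduced partition in every cell-block. We begin with an integrality statement.

\begin{lem}\label{lem:integral}
Let $\cB$ be a cell-block of $P_n^k(\delta)$ and let $N$ be admissible. Then $z_\cB=\sum_{\mu\in\cB}z_{\mu[N]}$ preserves the lattice $M_R^{\lambda[N]}\subset M_K^{\lambda[N]}$ for every $\lambda\in\Lambda_{\leq n}$.
\end{lem}

\begin{proof}
As $R$ is complete, the idempotent of Theorem \ref{thm:cell}(iii) lifts to an idempotent $e\in P_n^R(N)$. An idempotent matrix over $R$ which is congruent to $0$ or $1$ modulo $p$ is equal to $0$ or $1$ respectively. So $e$ acts on $\Delta_\mu^R(n;N)$ as $1$ if $\mu\in\cB$ and as $0$ otherwise. By Theorem \ref{thm:sw}(ii), $e$ and $z_\cB$ act in the same way on $T_K^n$. Hence $z_\cB$ preserves $T_R^n$.

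Define an $\sym_N$-homomorphism $\theta:M_K^{\lambda[N]}\to T_K^n$ as follows. A tabloid is sent to the sum of all tuples whose first $\lambda_1$ entries list its second row in some order, whose next $\lambda_2$ entries list its third row, and so on, the last $n-|\lambda|$ entries being arbitrary. Distinct tabloids give disjoint non-empty sets of tuples. Therefore $M_R^{\lambda[N]}=\theta^{-1}(T_R^n)$, and this is preserved by $z_\cB$.
\end{proof}

\begin{prop}\label{prop:reduced}
Let $\cB$ be a cell-block of $P_n^k(\delta)$, and choose $\lambda\in\cB$ with $\hat\lambda$ lexicographically largest. Then $\lambda$ is $\delta$-reduced.
\end{prop}

\begin{proof}
For any admissible $N$, the partition $\alpha=\lambda[N]$ is lexicographically largest among the $\mu[N]$ with $\mu\in\cB$. By Theorem \ref{thm:sym}(i), $z_\cB$ acts on $M_K^\alpha$ as $z_\alpha$. So the coefficient in Proposition \ref{prop:entry} lies in $R$, by Lemma \ref{lem:integral}. The factor with $l=1$ in that coefficient cancels the factorial in \eqref{eq:hooks}, and we obtain
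\begin{equation}\label{eq:key}
\frac{F_\lambda}{Q_\lambda(N)}\in R\quad\text{for every admissible }N,
\end{equation}
where
\[
F_\lambda=\prod_{l\geq1}\big((\lambda_l-\lambda_{l+1})!\big)^{l+1}
\]
is a positive integer which does not depend on $N$.

Suppose that $p$ divides $h_{\lambda,j}(\delta)$ for some $1\leq j\leq\lambda_1$. For all large $s$, the integer $N=\delta-h_{\lambda,j}(\delta)+p^s$ is admissible and $h_{\lambda,j}(N)=p^s$. Then \eqref{eq:key} shows that $p^s$ divides $F_\lambda$ for all large $s$, which is absurd. So none of these $h_{\lambda,j}(\delta)$ is divisible by $p$.

For $\lambda_{l+1}<j\leq\lambda_l$ we have $\lambda_j'=l$, so the corresponding $h_{\lambda,j}(\delta)$ are $\lambda_l-\lambda_{l+1}$ consecutive integers. It follows that $\lambda_l-\lambda_{l+1}<p$ for all $l$, and hence that $p\nmid F_\lambda$. Applying \eqref{eq:key} once more gives $p\nmid Q_\lambda(N)$ for admissible $N$. As $Q_\lambda(N)\equiv Q_\lambda(\delta)\bmod p$, the partition $\lambda$ is $\delta$-reduced.
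\end{proof}

\begin{example}
It matters that $N$ is allowed to vary. Take $p=2$, $\delta=1$ and $\lambda=(2)$, which is not $\delta$-reduced. Then $F_\lambda/Q_\lambda(N)=2/\big((N-1)(N-2)\big)$. This lies in $R$ when $N\equiv3\bmod4$, but not when $N\equiv1\bmod4$.
\end{example}

The theorem of Bowman, De Visscher and King now follows.

\begin{thm}\label{thm:main}
Let $k$ be a field of characteristic $p>0$ and let $\delta$ be any integer. Two partitions $\lambda,\mu\in\Lambda_{\leq n}$ lie in the same cell-block of $P_n^k(\delta)$ if and only if $\hat\lambda+\rho_n(\delta)\sim_p\hat\mu+\rho_n(\delta)$.
\end{thm}

\begin{proof}
The condition defines an equivalence relation on $\Lambda_{\leq n}$. By Theorem \ref{thm:nec}, each class is a union of cell-blocks. Every cell-block contains a $\delta$-reduced partition by Proposition \ref{prop:reduced}, and each class contains at most one by Lemma \ref{lem:unique}. So each class is a single cell-block.
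\end{proof}

\subsection*{Reflection geometry}

It remains to pass, as in \cite{BDK}, to the language of reflection groups. Let $\varepsilon_0,\dots,\varepsilon_n$ be the standard basis of $\mathbb{R}^{n+1}$, and let $\widehat W_n^p$ be the group generated by the affine reflections
\[
u\longmapsto u-(u_i-u_j-rp)(\varepsilon_i-\varepsilon_j)\qquad(0\leq i<j\leq n,\ r\in\mathbb{Z}).
\]
Its elements are the maps $u\mapsto\sigma(u)+pv$, where $\sigma$ permutes the coordinates and $v\in\mathbb{Z}^{n+1}$ has coordinate sum zero. Its shifted action is $w\cdot_\delta u=w(u+\rho_n(\delta))-\rho_n(\delta)$.

\begin{thm}\label{thm:geom}
For every integer $\delta$ and every $\lambda\in\Lambda_{\leq n}$,
\[
\cB_\lambda(P_n^k(\delta))=\{\mu\in\Lambda_{\leq n}:\hat\mu\in\widehat W_n^p\cdot_\delta\hat\lambda\}.
\]
\end{thm}

\begin{proof}
By Theorem \ref{thm:main}, $\mu$ lies in the left-hand side exactly when $\hat\mu+\rho_n(\delta)=\sigma(\hat\lambda+\rho_n(\delta))+pv$ for some permutation $\sigma$ and some $v\in\mathbb{Z}^{n+1}$. Since $\hat\lambda$ and $\hat\mu$ have coordinate sum zero, so does any such $v$.
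\end{proof}

\end{document}
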